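# A short proof of sharp stability for isoperimetric inequalities with homogeneous weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cinti, Glaudo, Pratelli, Ros-Oton and Serra proved the sharp quantitative isoperimetric inequality in convex cones with homogeneous weights satisfying a concavity condition. We give a short, direct proof of their theorem in full generality. It uses a mollified Brenier map, a trace inequality obtained by applying the Sobolev inequality to $g$ and to $1-g$, and a dilation identity that rules out translations. The same proof shows that the deficit also controls the oscillation of the normal.

## 1. Introduction

Let $\Sigma\subset\mathbb R^n$ be an open convex cone with vertex at $0$, and let $\alpha>0$. Let $w:\overline\Sigma\to[0,\infty)$ be continuous, $\alpha$-homogeneous and not identically zero, and assume that $v=w^{1/\alpha}$ is concave. Then $w$ is positive and locally Lipschitz in $\Sigma$. Put
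$$
D=n+\alpha,\qquad \mu=w\,\mathbf 1_\Sigma\,dx,\qquad K=B_1\cap\Sigma,\qquad L=\overline\Sigma\cap(-\overline\Sigma).
$$
If $\Sigma=\mathbb R^k\times\widetilde\Sigma$ and $\widetilde\Sigma$ contains no line, then $L=\mathbb R^k\times\{0\}$.

The weighted perimeter of a measurable set $E\subset\Sigma$ is
$$
P(E)=\sup\Big\{\int_E\operatorname{div}(wX)\,dx:\ X\in C_c^\infty(\Sigma;\mathbb R^n),\ |X|\le1\Big\}.
$$
If $P(E)<\infty$, then $E$ has locally finite perimeter in $\Sigma$, and $P(E)$ is the total mass of the measure
$$
\sigma=w\,\mathcal H^{n-1}|_{\partial^*E\cap\Sigma}.
$$
We write $\nu$ for the outer unit normal on the reduced boundary $\partial^*E$.

Polar coordinates give $P(K)=D\mu(K)$. Cabré, Ros-Oton and Serra [CRS] proved that, for $0<\mu(E)<\infty$,
$$
\delta(E):=\frac{P(E)}{D\,\mu(K)^{1/D}\mu(E)^{(D-1)/D}}-1\ \ge 0 .
$$

**Theorem.** *There is a constant $C=C(n,\alpha,\Sigma,w)$ with the following property. If $E\subset\Sigma$ is measurable, $P(E)<\infty$, and $\mu(E)=\mu(B_r)$ with $0<r<\infty$, then*
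$$
\inf_{z\in L}\left\{\left(\frac{\mu(E\triangle B_r(z))}{\mu(E)}\right)^2+\frac1{P(B_r\cap\Sigma)}\int\Big|\nu-\frac{x-z}{|x-z|}\Big|^2d\sigma\right\}\le C\,\delta(E).\tag{1}
$$
*In particular, for every measurable $E\subset\Sigma$ with $\mu(E)=\mu(B_r)$,*
$$
\inf_{z\in L}\frac{\mu(E\triangle B_r(z))}{\mu(E)}\le \sqrt{C\,\delta(E)}.\tag{2}
$$

### Previous work

Inequality (2) is the main theorem of Cinti, Glaudo, Pratelli, Ros-Oton and Serra [CGPRS], who also showed that the exponent $1/2$ is optimal. Theirs is the only previous proof I know of.

Without a weight, (2) is due to Fusco, Maggi and Pratelli [FuMP] in $\mathbb R^n$, and to Figalli and Indrei [FI] in convex cones. Other proofs in $\mathbb R^n$ use mass transport (Figalli, Maggi and Pratelli [FiMP]), a selection principle (Cicalese and Leonardi [CL]), or calibrations (Hensel and Laux [HL]). The unweighted strong form (1) is due to Fusco and Julin [FJ] in $\mathbb R^n$, and to Carazzato, Pascale and Pozzetta [CPP] in a class of convex cones.

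### What is new

The main contribution is a much shorter proof of (2). The weighted strong form (1) also appears to be new.

We follow the general plan of [FiMP], as does [CGPRS]. That plan makes Gromov's argument [Gr] quantitative and then applies a trace inequality on $E$. The use of Brenier maps to prove inequalities with these weights is also known [CFR, BGK]. Each of the four long parts of [CGPRS] is replaced as follows.

| Task | In [CGPRS] | Here |
|---|---|---|
| Map $E$ to $K$ | Neumann problem, $C^{1,1}$ theory of restricted convex envelopes, approximation of sets and weights (§§3–4 and three appendices) | Mollification of the Brenier map and Fatou's lemma (Lemma 2) |
| Trace and Poincaré inequalities | Removal of a maximal critical subset of $E$ (§7) | The Sobolev inequality for $g$ and $1-g$ (Lemma 3) |
| Rule out translations | Classification of minimizers, a compactness argument, and three geometric cases (§§5, 8) | One identity, linear in the translation (Step 2) |
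| Pass from boundary to volume | Polar slicing and a one-dimensional lemma (§6) | One radial vector field (Step 3) |

The main point is Lemma 3. If we allow an additive error of the size of the deficit, then a trace inequality for bounded functions holds on *every* set $E$. So $E$ never has to be modified or approximated.

### Results used without proof

We use no stability result and no lemma of [CGPRS]. The inequality of [CRS] is reproved along the way. Besides basic real analysis, we use the following classical facts.

**(BV)** [AFP, Chapter 3]. Let $E$ have locally finite perimeter in $\Sigma$.

- For Lipschitz fields $Y$ with compact support in $\Sigma$, $\int_E\operatorname{div}Y\,dx=\int_{\partial^*E}Y\cdot\nu\,d\mathcal H^{n-1}$.
- For locally Lipschitz $g$, $\nabla(g\mathbf 1_E)=\mathbf 1_E\nabla g\,dx-g\,\nu\,\mathcal H^{n-1}|_{\partial^*E}$ as measures in $\Sigma$.
- For $0\le u\in BV_{\rm loc}(\Sigma)$, the coarea formula gives $\int_\Sigma w\,d|\nabla u|=\int_0^\infty P(\{u>t\})\,dt$.

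**(OT)** [Br], [Mc1], [Mc2, Theorem 4.4]. Given probability densities $f_0,f_1$ on $\mathbb R^n$, there is a convex function $\varphi$ whose gradient pushes $f_0\,dx$ forward to $f_1\,dx$. Any such $\varphi$ satisfies
$$
f_1(\nabla\varphi)\det\nabla^2\varphi=f_0\qquad\text{a.e. on }\{f_0>0\}.
$$
Here $\nabla^2\varphi$ is the density of the absolutely continuous part of the distributional Hessian. If $f_1$ vanishes outside a compact convex set $Q$, one may take $\varphi$ finite with $\nabla\varphi\in Q$ a.e. in $\mathbb R^n$. (Replace $\varphi$ by the supremum of its affine minorants with slope in $Q$.)

## 2. Preliminaries

Both sides of (1) are unchanged if we multiply $w$ by a constant or dilate $E$. So from now on
$$
\mu(K)=\mu(E)=1,\qquad P(E)<\infty .
$$
Then $r=1$, $P(K)=D$ and $P(E)-D=D\,\delta(E)$.

We have $\Sigma+\overline\Sigma\subset\Sigma$. Since $v$ is concave and $1$-homogeneous, $v(x+ty)\ge v(x)+t\,v(y)$ for $x\in\Sigma$, $y\in\overline\Sigma$ and $t\ge0$. Taking $y=\pm z$ with $z\in L$ shows that translations by elements of $L$ preserve $\Sigma$ and $w$. Letting $t\downarrow0$ gives, as in [CRS],
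$$
\frac{\nabla w(x)\cdot y}{w(x)}\ge\alpha\,\frac{v(y)}{v(x)}\qquad\text{for a.e. }x\in\Sigma\text{ and all }y\in\overline\Sigma.\tag{3}
$$

Write $\operatorname{div}_wX=w^{-1}\operatorname{div}(wX)$. By homogeneity, $\operatorname{div}_wx=D$. We need the divergence theorem for two kinds of fields that need not vanish near $\partial\Sigma$.

**Lemma 1.**

*(a) If $X:\Sigma\to\overline\Sigma$ is bounded and locally Lipschitz, and $\operatorname{div}_wX\ge0$ a.e., then*
$$
\int_E\operatorname{div}_wX\,d\mu\le\int X\cdot\nu\,d\sigma .
$$

*(b) If $X(x)=g(x)\,x$ with $g\in C_c^\infty(\mathbb R^n)$, then these two integrals are equal.*

*Proof.* Let $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Sigma)$, and put
$$
\chi_j=\min\{(jd-1)_+,1\},\qquad \zeta_j=(1-|x|/j)_+ .
$$
The products $\chi_j\zeta_j$ have compact support in $\Sigma$ and increase to $1$ there. By (BV), and since $|\nabla\zeta_j|\le1/j$,
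$$
\int_E\chi_j\zeta_j\operatorname{div}_wX\,d\mu+\int_E\zeta_j\,X\cdot\nabla\chi_j\,d\mu=\int\chi_j\zeta_j\,X\cdot\nu\,d\sigma+O(1/j).
$$
In case (a), the second integral is nonnegative, because $d(x+y)\ge d(x)$ for $y\in\overline\Sigma$. In case (b), it tends to $0$: since $x\cdot\nabla d=d$, we have $|X\cdot\nabla\chi_j|\le2|g|\,\mathbf 1_{\{d\le2/j\}}$. Now let $j\to\infty$. ∎

## 3. The transport map

Let $T=\nabla\varphi$ be the map given by (OT) that pushes $\mu|_E$ forward to $\mu|_K$. Thus $T\in\overline K$ a.e. in $\mathbb R^n$, and
$$
w(T)\det\nabla^2\varphi=w\qquad\text{a.e. in }E.\tag{4}
$$
Below, $\|\cdot\|$ denotes the operator norm of a matrix.

**Lemma 2.** *We have $P(E)\ge D$. If $\varepsilon>0$ and $P(E)-D<\varepsilon^2$, then there are a smooth map $S:\mathbb R^n\to\overline K$ and a continuous function $\rho\ge0$ such that $\|\nabla S-I\|\le2\rho+\rho^2$ and*
$$
\int_E\rho^2\,d\mu+\frac12\int|S-\nu|^2\,d\sigma\le\varepsilon^2,\qquad \int_E|S-T|\,d\mu\le\varepsilon.\tag{5}
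$$

*Proof.* Let $T_j$ be the standard mollification of $T$ at scale $1/j$. It takes values in the convex set $\overline K$, and $\nabla T_j$ is symmetric and positive semidefinite. By Lebesgue's differentiation theorem for measures, $T_j\to T$ and $\nabla T_j\to\nabla^2\varphi$ a.e. Hence (4) gives
$$
J_j:=\frac{w(T_j)}{w}\det\nabla T_j\longrightarrow1\qquad\text{a.e. in }E.
$$

Let $t_1,\dots,t_n\ge0$ be the square roots of the eigenvalues of $\nabla T_j$, and put
$$
t_0=\Big(\frac{v(T_j)}{v}\Big)^{1/2},\qquad \rho_j=\Big(\sum_{i=1}^n(t_i-1)^2\Big)^{1/2}.
$$
The identity $t^2=(t-1)^2+2t-1$ gives $\|\nabla T_j-I\|\le2\rho_j+\rho_j^2$. By (3), the same identity, and the weighted arithmetic–geometric mean inequality,
$$
\begin{aligned}
\operatorname{div}_wT_j\ &\ge\ \alpha t_0^2+\sum_{i=1}^nt_i^2\\
&\ge\ \rho_j^2+2\Big(\alpha t_0+\sum_{i=1}^nt_i\Big)-D\ \ge\ \rho_j^2+2D\,J_j^{1/(2D)}-D
\end{aligned}
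$$
a.e. in $\Sigma$. The first line shows that Lemma 1(a) applies to $T_j$. Also, $|T_j|\le1$ implies $T_j\cdot\nu\le1-\frac12|T_j-\nu|^2$. Therefore
$$
\int_E\rho_j^2\,d\mu+\frac12\int|T_j-\nu|^2\,d\sigma\le P(E)+D-2D\int_EJ_j^{1/(2D)}\,d\mu .
$$
By Fatou's lemma, the upper limit of the right side is at most $P(E)-D$. In particular $P(E)\ge D$. By dominated convergence, $\int_E|T_j-T|\,d\mu\to0$. Take $S=T_j$ and $\rho=\rho_j$ with $j$ large. ∎

By scaling, the first assertion is the inequality of [CRS]:
$$
P(F)\ge D\,\mu(F)^{1/q}\quad\text{whenever }F\subset\Sigma,\ \mu(F)<\infty,\qquad\text{where } q=\frac D{D-1}.\tag{6}
$$

## 4. A trace inequality valid on every set

**Lemma 3.** *If $g:\mathbb R^n\to[0,1]$ is locally Lipschitz and $\mu(E\cap\{g>0\})\le\frac12$, then*
$$
\int_Eg\,d\mu+\int g\,d\sigma\le7D\Big(\int_E|\nabla g|\,d\mu+P(E)-D\Big).
$$

*Proof.* Write $\|\cdot\|_p$ for the $L^p$ norm with respect to the probability measure $\mu|_E$. Put $M=\|\nabla g\|_1$ and $\Delta=P(E)-D\ge0$. Minkowski's integral inequality, (6), and (BV) applied to $g\mathbf 1_E$ give the Sobolev inequality
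$$
D\|g\|_q\le D\int_0^1\mu(E\cap\{g>t\})^{1/q}\,dt\le\int_0^1P(E\cap\{g>t\})\,dt\le M+\int g\,d\sigma.\tag{7}
$$
The same inequality holds for $1-g$, so
$$
D-D\|g\|_1=D\|1-g\|_1\le D\|1-g\|_q\le M+P(E)-\int g\,d\sigma .
$$
That is,
$$
\int g\,d\sigma\le D\|g\|_1+M+\Delta.\tag{8}
$$
Since $\mu(E\cap\{g>0\})\le\frac12$, Hölder's inequality gives $\|g\|_q\ge2^{1/D}\|g\|_1$. Combining this with (7) and (8), we get
$$
D(2^{1/D}-1)\|g\|_1\le2M+\Delta .
$$
As $D(2^{1/D}-1)\ge\log2>\frac23$, it follows that $\|g\|_1\le3(M+\Delta)$. Then (8) gives $\int g\,d\sigma\le(3D+1)(M+\Delta)$. Add these two bounds and use $3D+4\le7D$. ∎

## 5. Proof of the theorem

Let $0<\varepsilon\le\varepsilon_0$ and suppose that $P(E)-D<\varepsilon^2$. The constant $\varepsilon_0=\varepsilon_0(n,\alpha,\Sigma,w)\le1$ is fixed in Step 2. We show that the left side of (1) is at most $C\varepsilon^2$. The letter $C$ denotes constants depending only on $n,\alpha,\Sigma,w$.

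Take $S$ and $\rho$ from Lemma 2. Write
$$
\langle y\rangle=\min\{|y|,1\},
$$
and note that $\langle y+y'\rangle\le\langle y\rangle+\langle y'\rangle$.

### Step 1. The map is close to a translation

Choose $a\in\mathbb R^n$ so that each component of $u(x)=x-a-S(x)$ has $0$ as a median with respect to $\mu|_E$. Let $f$ be one of the $2n$ functions $\min\{(\pm u_i)_+,1\}$. Then Lemma 3 applies to $g=f^2$. Since $0\le f\le1$ and $|\nabla f|\le2\rho+\rho^2$, we have
$$
|\nabla g|\le4f\rho+2\rho^2\le\frac{f^2}{14D}+(56D+2)\rho^2 .
$$
Insert this in Lemma 3, absorb the term in $f^2$, and use (5):
$$
\frac12\int_Ef^2\,d\mu+\int f^2\,d\sigma\le7D(56D+3)\,\varepsilon^2 .
$$
The squares of the $2n$ functions $f$ add up to at least $\langle u\rangle^2$. Hence
$$
\int_E\langle x-a-S\rangle^2\,d\mu+\int\langle x-a-S\rangle^2\,d\sigma\le C\varepsilon^2 .
$$
By (5) and the triangle inequality,
$$
\int\langle x-a-\nu\rangle^2\,d\sigma\le C\varepsilon^2.\tag{9}
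$$
Using also the Cauchy–Schwarz inequality and $P(E)\le D+1$, we get
$$
\int_E\langle x-a-T\rangle\,d\mu+\int\langle x-a-\nu\rangle\,d\sigma\le C\varepsilon.\tag{10}
$$

Let $z$ be the orthogonal projection of $a$ on $L$. Replace $E$, $T$ and $a$ by $E-z$, $T(\cdot+z)$ and $a-z$. This preserves both sides of (1), the estimates (9) and (10), and the fact that $T$ pushes $\mu|_E$ forward to $\mu|_K$. So we may assume that $a\in L^\perp$.

### Step 2. The translation is small

Fix $h\in C_c^\infty(B_1)$, and put
$$
b(h)=\int\nabla h\,d\mu,\qquad G(y)=D\cdot h(y)+(y+a)\cdot\nabla h(y).
$$
We compare the integrals of $G(T)$ and $G(x-a)$ over $E$.

By homogeneity, $t^D\int h(ty)\,d\mu(y)$ does not depend on $t>0$. Differentiating at $t=1$ gives $\int(D\cdot h+y\cdot\nabla h)\,d\mu=0$. Hence
$$
\int_EG(T)\,d\mu=\int_KG\,d\mu=a\cdot b(h).
$$
On the other hand, $G(x-a)=\operatorname{div}_w\big(h(x-a)\,x\big)$. So Lemma 1(b) gives the identity
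$$
a\cdot b(h)=\int_E\big[G(T)-G(x-a)\big]\,d\mu+\int h(x-a)\,x\cdot\nu\,d\sigma.\tag{11}
$$

Both $|G|$ and $|\nabla G|$ are bounded by $C_h(1+|a|)$, where $C_h$ denotes constants that may also depend on $h$. Thus
$$
|G(T)-G(x-a)|\le C_h(1+|a|)\,\langle x-a-T\rangle .
$$
Next, $h(\nu)=0$ because $|\nu|=1$, and $|x|\le1+|a|$ wherever $h(x-a)\ne0$. Thus
$$
|h(x-a)\,x\cdot\nu|\le(1+|a|)\,|h(x-a)-h(\nu)|\le C_h(1+|a|)\,\langle x-a-\nu\rangle .
$$
Now (10) and (11) yield
$$
|a\cdot b(h)|\le C_h(1+|a|)\,\varepsilon.\tag{12}
$$

The vectors $b(h)$, for $h\in C_c^\infty(B_1)$, form a linear subspace $V\subset\mathbb R^n$. We claim that $V\supset L^\perp$. Let $e\in V^\perp$. Then $\int\partial_eh\,d\mu=0$ for all $h\in C_c^\infty(B_1)$, and by scaling for all $h\in C_c^\infty(\mathbb R^n)$. So $\mu$ is invariant under translation by multiples of $e$, and so is its support $\overline\Sigma$. Since $0\in\overline\Sigma$, we get $\pm e\in\overline\Sigma$, that is, $e\in L$. Thus $V^\perp\subset L$, which proves the claim.

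We can therefore fix $h_1,\dots,h_m$, depending only on $\Sigma$ and $w$, such that $b(h_1),\dots,b(h_m)$ is an orthonormal basis of $L^\perp$. Since $a\in L^\perp$, (12) gives $|a|\le C_1(1+|a|)\varepsilon$ with $C_1=C_1(n,\alpha,\Sigma,w)\ge1$. Set $\varepsilon_0=1/(2C_1)$. Then
$$
|a|\le2C_1\varepsilon .
$$
Consequently, after enlarging $C$, **(9) and (10) hold with $a=0$.**

### Step 3. Conclusion

Let $\psi(t)=\min\{(t-1)_+,1\}$ and $X(x)=\psi(|x|)\,x/|x|$. This field is bounded and Lipschitz, maps $\Sigma$ into $\overline\Sigma$, and satisfies
$$
\operatorname{div}_wX=\psi'(|x|)+(D-1)\frac{\psi(|x|)}{|x|}\ge\mathbf 1_{\{1<|x|<2\}}\qquad\text{a.e.}
$$
Also, $\psi(|x|)=1$ for $|x|\ge2$, and $\psi(|x|)\le\langle x-y\rangle$ whenever $|y|\le1$. By Lemma 1(a) and (10),
$$
\begin{aligned}
\mu(E\setminus B_1)&\le\int_E\operatorname{div}_wX\,d\mu+\int_E\psi(|x|)\,d\mu\\
&\le\int\psi(|x|)\,d\sigma+\int_E\psi(|x|)\,d\mu\\
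&\le\int\langle x-\nu\rangle\,d\sigma+\int_E\langle x-T\rangle\,d\mu\ \le\ C\varepsilon .
\end{aligned}
$$
Since $\mu(E)=\mu(B_1)$, we obtain $\mu(E\triangle B_1)=2\mu(E\setminus B_1)\le C\varepsilon$.

For the second term of (1), note that $\big|x-\frac x{|x|}\big|=\big||x|-1\big|\le|x-\nu|$. Hence $\big|\nu-\frac x{|x|}\big|\le2\langle x-\nu\rangle$, and (9) gives
$$
\int\Big|\nu-\frac x{|x|}\Big|^2d\sigma\le C\varepsilon^2 .
$$
So the left side of (1) is at most $C\varepsilon^2$.

If $D\,\delta(E)<\varepsilon_0^2$, we let $\varepsilon^2\downarrow D\,\delta(E)$ and obtain (1). If $D\,\delta(E)\ge\varepsilon_0^2$, the left side of (1) is at most
$$
4+4P(E)/D=8+4\delta(E)\le C\delta(E).
$$
This proves (1). Inequality (2) follows from (1) when $P(E)<\infty$, and is trivial otherwise. ∎

## 6. Two remarks

**Equality cases.** The function $z\mapsto\mu(E\triangle B_r(z))$ is continuous on $L$ and tends to $2\mu(E)$ as $|z|\to\infty$. So (2) shows that $\delta(E)=0$ only if $E=B_r(z)\cap\Sigma$, up to a null set, for some $z\in L$. The converse holds by translation invariance. This classification is an ingredient of the proof in [CGPRS]; here it is a corollary.

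**The unweighted case.** The proof also applies when $n\ge2$, $\alpha=0$ and $w$ is a positive constant. Put $v=1$, so that (3) is trivial, and take $\chi_j=1$ in Lemma 1 if $\Sigma=\mathbb R^n$. This gives (1) in every convex cone, and recovers the inequalities of [FuMP], [FI] and [FJ] quoted above. When $\Sigma=\mathbb R^n$, Step 2 is not needed and every constant is explicit. The proofs of the strong form in [FJ] and [HL] use compactness and do not give a computable constant for all sets; see the discussion in [GMR].
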